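\documentclass[10pt,journal,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\elin}{\e_{\mathrm{lin}}}
\newcommand{\eloc}{\e_{\mathrm{loc}}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\done}{\hfill$\blacksquare$}
\allowdisplaybreaks

\title{Slepian-Wolf Source Codes and Broadcast Channel Codes\\ of Bounded Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
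This paper determines how far the logarithmic weight in the sparse-matrix coding theorems of Muramatsu and Miyake can be reduced. For broadcast channels an absolute constant suffices. Parity-check matrices of this weight, together with linear-size message maps, achieve Marton's full region and, with multi-letter auxiliaries, the whole capacity region for any number of receivers. For Slepian-Wolf coding we characterize the points achievable with bounded weight, both for matrices and for arbitrary encoders whose output bits read at most $d$ source letters. For almost every source on alphabets of size $a$, the smallest gap attainable by such encoders is $\exp(-\Theta(d^a))$ inside the dominant face and $\exp(-\Theta(d))$ on the rest of the boundary. All decoders use belief propagation and run in time linear in the block length.
\end{abstract}

\section{Introduction}

Our purpose is to find the sparsest codes for Slepian-Wolf source coding \cite{SW} and for broadcast channel coding. Muramatsu and Miyake \cite[Theorems 2--5]{MM} proved that ensembles with a strong hash property achieve the Slepian-Wolf region, and Marton's region \cite{Marton} without a common auxiliary. Their sparse matrices have column weight of order $\log n$ at block length $n$, and their decoders search a coset. We remove the dependence of the weight on $n$, determine its dependence on the gap to the boundary, and replace the search by belief propagation (BP).

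Sparse matrices were shown to achieve the Slepian-Wolf region in \cite{MUW}. For symmetric channels, the bound of Gallager \cite{Gal} and its extensions \cite{SU}\cite{WS} show that row weight $d$ leaves a gap of at least $\exp(-O(d))$. Spatially coupled matrices approach the capacity of these channels under BP as the weight grows \cite{KRU}, and they are studied numerically for correlated sources in \cite{YPN}. Montanari and Mossel \cite{MoMo} found that nonlinear checks overcome Gallager's bound for a dense set of single sources. In Theorems~\ref{thm:lin} and~\ref{thm:loc} we give necessary and sufficient conditions for a zero gap, for any number of sources. We also obtain the exact exponent of the gap for matrices, and its order for nonlinear encoders and almost every source. For example, inside the dominant face of almost every pair of binary sources, a gap $\e$ requires weight $\Theta(\log(1/\e))$ with matrices but only $\Theta(\sqrt{\log(1/\e)})$ with nonlinear encoders.

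For broadcast channels, the construction of \cite{MM} was extended in \cite{MM18} to Marton's full region and to the multi-letter capacity region, again under the hash property. The latter region can be strictly larger \cite{HLL}. Polar codes achieve Marton's region with efficient encoders and decoders on graphs with order $n\log n$ edges \cite{GAG}\cite{MHSU}. Weights independent of the gap can be obtained by using untransmitted variables. This is shown for binary symmetric-output channels under optimal decoding in \cite{HA}, and for binary symmetric binning problems under optimal encoding and decoding in \cite{WM}. Kasai \cite{Kasai} recently proved it under BP for binary symmetric-output channels. In Theorem~\ref{thm:bc} we show that one weight serves all discrete memoryless broadcast channels under BP, whatever the alphabets, the rates, the gap and the number of receivers. As in \cite{MM}\cite{MM18}, the broadcast encoder is not shown to be efficient for general auxiliaries.

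All achievability results follow from Theorem~\ref{thm:main}, which plays the role that the hash property plays in \cite{MM}. It implies that coupled matrices lose no rate when each single symbol is uniform given the side information, even if the symbols are jointly dependent. We then represent each coding problem by symbols that are uniform or nearly so. The proof of Theorem~\ref{thm:main} uses the potential function and the shift argument of \cite{YJNP}\cite{KYMP}, in a form that needs neither symmetry nor a limiting fixed point.

\section{Definitions and Notations}

Let $\F\equiv\mathrm{GF}(q)$ and $\F^*\equiv\F\setminus\{0\}$, and let $\chi$ be a nontrivial additive character of $\F$. Entropies and rates are taken to base $q$. We put $\K\equiv\{1,\ldots,k\}$. For $\J\subset\K$ we write $\J^c\equiv\K\setminus\J$, $X_\J\equiv(X_j)_{j\in\J}$ and $R(\J)\equiv\sum_{j\in\J}R_j$. All alphabets are finite, and all sources and channels are stationary and memoryless. The letters $c,C$ denote positive constants that may change from line to line. Running times count arithmetic operations.

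A \emph{pair} $\alpha$ is the joint law of a symbol $X\in\F$ and an observation $O$. We define
\begin{align*}
H(\alpha)&\equiv H(X|O),&
f(\alpha,\xi)&\equiv\E\bigl|\E[\chi(\xi X)|O]\bigr|^2,&
B(\alpha)&\equiv\prod_{\xi\in\F^*}f(\alpha,\xi).
\end{align*}
We write $\alpha\succeq\alpha'$ if $\alpha'$ is obtained by passing $O$ through a channel. A pair is \emph{perfect} if $O$ determines $X$. In a mixture of pairs, the index of the component is part of the observation.

\section{Ensemble of Coupled Sparse Matrices}
\label{sec:ensemble}

\subsection{Construction}

Consider $n$ independent copies of $(X_\K,Y)$, where $X_j=(X_{j,1},\ldots,X_{j,m})\in\F^m$ and $Y$ is known to the decoder. A copy of $X_\K$ is called a \emph{letter}, and $X_{j,s}$ is a \emph{symbol of group $j$}. Fix integers $\nu,w,L$ and positive reals $\theta_j$, and put
\[
d\equiv(q-1)\nu,\qquad l_j\equiv d\theta_j.
\]
We assume $n=LM$; otherwise the fewer than $L$ remaining letters are sent uncoded. The matrices $A_j$, each with $nm$ columns, are generated independently as follows.
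\begin{enumerate}
\item Place $M$ letters at each position $1,\ldots,L$. Place $M$ dummy letters at each position $2-w,\ldots,0$ and $L+1,\ldots,L+w-1$.
\item Give each symbol of group $j$, independently, $\lfloor l_j\rfloor$ or $\lceil l_j\rceil$ edges, with mean $l_j$. Send each edge from position $i$ to an independent uniform position in $\{i,\ldots,i+w-1\}$.
\item For each $t\in\{1,\ldots,L+w-1\}$, order the edges arriving at $t$ at random and cut them into rows of $d$ edges; the last row may be shorter. Label each row by a fixed list containing every element of $\F^*$ exactly $\nu$ times.
\item Each entry of $A_j$ is the sum of the labels of the corresponding edges. Delete the dummy columns.
\end{enumerate}
The row weights are at most $d$ and the column weights are at most $\lceil l_j\rceil$.

The decoder receives $Y^n$ and the $k$ syndromes. It runs $T$ rounds of BP on the graph with one node for each letter and each row, starting from the marginal laws of the symbols, and takes the most likely value of each symbol. Then, as in \cite{SS}, it changes one symbol at a time as long as this reduces the number of violated rows. We call this the \emph{BP decoder}.

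\subsection{Basic Property}

For $j\in\J\subset\K$ and $0\le\lambda\le1$, let $\alpha_j^{\J,\lambda}$ be the following pair. Its symbol is $X_{j,s}$, with $s$ uniform on $\{1,\ldots,m\}$. Its observation consists of $s$, $Y$, $X_{\J^c}$, and each symbol of $X_\J$ revealed independently with probability $\lambda$. Define
\begin{align*}
h_\J&\equiv\frac{H(X_\J|X_{\J^c},Y)}m,&
P_\J&\equiv\max_{j\in\J}B(\alpha_j^{\J,0}),&
\kappa_\J&\equiv\max_{j\in\J}\sup_{0<\lambda\le1}\frac{H(\alpha_j^{\J,0})-H(\alpha_j^{\J,\lambda})}{\lambda}.
\end{align*}
On average at most $km\lambda$ symbols are revealed, so $\kappa_\J\le km$.

\begin{thm}
\label{thm:main}
For every $q$ and $0<\theta_0<1$ there are $C_0,c_0>0$, depending only on $q$ and $\theta_0$, with the following property. Let $\theta_j\in[\theta_0,1/\theta_0]$, $\nu\ge C_0$ and $0<\delta\le\theta_0/2$. Assume that every nonempty $\J\subset\K$ satisfies at least one of
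\begin{align}
\theta(\J)&\ge h_\J+\delta+|\J|\exp(-c_0\nu),\label{eq:slack}\\
\theta(\J)&\ge h_\J+\delta+C_0|\J|\nu P_\J^{\nu-1}\quad\text{and}\quad\nu\ge C_0\ln(2+\kappa_\J).\label{eq:tight}
\end{align}
Let $w\ge2kd/(\theta_0\delta)$ and $L\ge2w/(\theta_0\delta)$. Then, for some $T$ polynomial in $k,m,d,L,1/\delta$ and all sufficiently large $n$, the error probability of the BP decoder, averaged over the ensemble, is at most $\delta$. Moreover, $A_j$ has at most $nm(\theta_j+\delta)$ rows with probability tending to one.
\end{thm}

For fixed $q,k,m$ and the smallest admissible $w,L$, decoding takes $n\cdot\mathrm{poly}(d/\delta)$ operations. If $P_\J=0$, the first inequality in (\ref{eq:tight}) is just the Slepian-Wolf inequality with slack $\delta$.

\section{Slepian-Wolf Source Coding}

The Slepian-Wolf region of $X_\K$ consists of the vectors $R$ with
\[
R(\J)\ge H(X_\J|X_{\J^c})\quad\text{for all nonempty }\J\subset\K.
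\]
Fix a boundary point $R$ with positive coordinates, and call $\J$ \emph{tight} if equality holds. The points inside the dominant face are those at which only $\K$ is tight.

A rate vector $R'$ is \emph{achievable} by a class of encoders if, for every $\delta>0$ and all large $n$, there are encoders in the class with rates at most $R'_j+\delta$ and a decoder with error probability at most $\delta$. The \emph{gap} of the class is the least $\e\ge0$ for which $(R_j+\e)_{j\in\K}$ is achievable. The lower bounds below hold for all decoders, and the upper bounds are attained by the BP decoder.

First let $X_j\in\F$, and let $\elin(d)$ be the gap of matrices over $\F$ with row weight at most $d$. With $m=1$ and constant $Y$, put
\[
\rho\equiv\max_{\J\text{ tight}}P_\J^{1/(q-1)}.
\]

\begin{thm}
\label{thm:lin}
We have $\rho<1$, and there are $c,C>0$, depending on the source and $R$, such that
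\[
c\rho^d\le\elin(d)\le Cd\rho^d
\]
for all sufficiently large $d$. Thus $R$ itself is achievable with bounded row and column weights if and only if $\rho=0$. If $\rho>0$, the least row weight giving gap $\e$ is $(1+o(1))\log(1/\e)/\log(1/\rho)$ as $\e\to0$.
\end{thm}

\begin{rem}
For two uniform bits that differ with probability $p\in(0,1/2)$, we have $\rho=(1-2p)^2$ at the two corner points and $\rho=0$ strictly between them. Bounded weight therefore achieves every point of the open segment and neither of its ends.
\end{rem}

Next we drop linearity. Let the alphabets be arbitrary and let rates be measured in bits. An encoder is \emph{$d$-local} if each output bit is a function of at most $d$ source letters. Let $\eloc(d)$ be the gap of $d$-local encoders.

\begin{thm}
\label{thm:loc}
\begin{enumerate}
\item[(a)] We have $\eloc(d)=0$ for some $d$ if and only if, for every tight $\J$ and every $j\in\J$, there are $\ell$ and a Boolean function $g$ such that $g(X_j^\ell)$ is a uniform bit independent of $X_{\J^c}^\ell$.
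\item[(b)] Let all $k$ alphabets have size $a\ge2$. For Lebesgue-almost every source distribution and every boundary point $R$, as $d\to\infty$,
\[
\eloc(d)=\begin{cases}\exp(-\Theta(d^a)),&\text{if only $\K$ is tight},\\ \exp(-\Theta(d)),&\text{otherwise}.\end{cases}
\]
\end{enumerate}
\end{thm}

\section{Broadcast Channel Coding}

Consider a channel with input $X$ and outputs $Y_i$, $i\in\mathcal I$. There are $k$ independent uniform messages, and receiver $i$ requests those indexed by $\D_i\subset\K$. Fix a joint law of auxiliaries $U_\K$ and the input $X$. Assume that the nonnegative numbers $r_j,R_j$ satisfy
\begin{align}
r(\J)&\ge H(U_\J|U_{\D_i\setminus\J},Y_i)&&\text{for all }i\in\mathcal I,\ \J\subset\D_i,\label{eq:bc1}\\
r(\J)+R(\J)&\le H(U_\J)&&\text{for all }\J\subset\K.\label{eq:bc2}
\end{align}
For $\D_i=\{i\}$ these conditions cover \cite[Theorems 3 and 5]{MM}. For two receivers with a common message, the convex closure of the resulting rates over all auxiliaries is Marton's full region \cite[Section V]{MM18}.

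Let $q=2$, and represent each $U_j$ by $b\ge1$ bits. We split it into two \emph{shares},
\[
W_j\equiv(S_j,\,U_j+S_j)\in\F^{2b},
\]
where the $S_j\in\F^b$ are uniform and independent of everything else. A code is specified by matrices $A_j$ acting on $\ww_j\in\F^{2bn}$, vectors $\ba_j$, and linear maps $A'_j$ acting on the sum $\uu_j\in\F^{bn}$ of the two shares.

Given messages $\mm_\K$, the encoder uses a constrained random number generator as in \cite{MM18}. It draws $\ww_\K$ from the law of $W_\K^n$ conditioned on
\[
A_j\ww_j=\ba_j,\qquad A'_j\uu_j=\mm_j\qquad\text{for all }j\in\K,
\]
and declares an error if this event has probability zero. It then generates the channel input from $\uu_\K$ letter by letter. Receiver $i$ applies the BP decoder to $(\ba_j)_{j\in\D_i}$ and $Y_i^n$, adds the shares, and applies the maps $A'_j$.

\begin{thm}
\label{thm:bc}
There are absolute constants $d$ and $C$ with the following property. For every channel and every choice of auxiliaries and rates satisfying (\ref{eq:bc1}) and (\ref{eq:bc2}), every $\delta>0$, and all sufficiently large $n$, there is a code of the above form such that
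\begin{enumerate}
\item each $A_j$ has row weight at most $d$ and column weight at most $2d$;
\item each $A'_j$ is computed by at most $Cbn$ binary additions;
\item message $j$ has rate at least $R_j-\delta$, and the average error probability is at most $\delta$.
\end{enumerate}
For a fixed channel and fixed auxiliaries, each receiver uses $n\cdot\mathrm{poly}(1/\delta)$ operations.
\end{thm}

\begin{cor}
\label{cor:cap}
With auxiliaries defined on a sufficiently long extension of the channel, such codes achieve every point of the capacity region, with the same $d$ and $C$ and with encoding time polynomial in $n$.
\end{cor}

\begin{rem}
By introducing a variable for each addition, and copies to bound the fan-out, the equation $A'_j\uu_j=\mm_j$ becomes a system with $O(bn)$ variables and weights at most $3$. The entire code is then a linear system of bounded weight. Corollary~\ref{cor:cap} gives no new formula for the capacity region, and the constants in its running times depend on the extension.
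\end{rem}

\section{Proof of Theorems}

\subsection{Proof of Theorem \ref{thm:main}}

Here $c,C$ depend only on $q$ and $\theta_0$. The notation $O_*(\cdot)$ hides in addition a factor polynomial in $k,m,d$, but not depending on $w$ or $L$.

The number of rows of $A_j$ is $(L+w-1)(Mm\theta_j+o(M))$ in probability, which proves the last assertion of the theorem. It remains to analyze the decoder.

\subsubsection{Operations on pairs}
For independent pairs $\alpha=(X,O)$ and $\beta=(N,\Omega)$, let $\alpha\boxplus\beta\equiv(X+N,(O,\Omega))$, and let $\zeta\alpha\equiv(\zeta X,O)$ for $\zeta\in\F^*$. We call $(X+N,\Omega)$ a \emph{$\beta$-message} on $X$. The information that it adds to $O$ is
\[
I(\alpha,\beta)\equiv I(X;X+N,\Omega|O)=H(\alpha\boxplus\beta)-H(\beta).
\]
Let $\err(\alpha)\equiv1-\E\sum_x\Pr\{X=x|O\}^2$. The next two lemmas are proved in the Appendix.

\begin{lem}
\label{lem:pair}
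In the following, $\xi$ ranges over $\F^*$.
\begin{enumerate}
\item[(a)] If $\alpha\succeq\alpha'$ and $\beta\succeq\beta'$, then
\[
0\le I(\alpha',\beta')-I(\alpha,\beta')\le I(\alpha',\beta)-I(\alpha,\beta)\le H(\alpha')-H(\alpha).
\]
\item[(b)] $c\sum_\xi f(\alpha,\xi)\le1-H(\alpha)\le C\sum_\xi f(\alpha,\xi)$. If $\alpha\succeq\alpha'$, then $0\le f(\alpha,\xi)-f(\alpha',\xi)\le C[H(\alpha')-H(\alpha)]$.
\item[(c)] $\err(\alpha)=\frac1q\sum_\xi[1-f(\alpha,\xi)]\le1-B(\alpha)$, and $\err$ is subadditive under $\boxplus$. The error probability of the best guess of $X$ lies in $[\err(\alpha)/2,\err(\alpha)]$, and $c\,\err(\alpha)\le H(\alpha)\le C\sqrt{\err(\alpha)}$.
\item[(d)] If the observation of $\alpha$ contains $s$ independent $\beta$-messages on $X$, then $\err(\alpha)\le2qZ^s$, where $Z\equiv\min\{1-\frac14\min_\xi f(\beta,\xi),\ 2\sqrt{\err(\beta)}\}$.
\item[(e)] A $\beta$-message can be simulated from an erasure channel that reveals $X$ with probability at most $\sum_\xi\sqrt{f(\beta,\xi)}$.
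\end{enumerate}
\end{lem}

Let $\sC\alpha$ be the $\boxplus$-sum of $d-1$ independent pairs $\zeta\alpha$, in which $\zeta=1$ occurs $\nu-1$ times and every other $\zeta\in\F^*$ occurs $\nu$ times. This is the noise seen by any edge of a row after the row is divided by the label of that edge. Put $G(\alpha)\equiv H(\alpha\boxplus\sC\alpha)$. Since $f$ is multiplicative under $\boxplus$, Lemma~\ref{lem:pair}(b) gives
\begin{equation}
B(\alpha)^\nu\le f(\sC\alpha,\xi)\le B(\alpha)^{\nu-1},\qquad
1-G(\alpha)\le CB(\alpha)^\nu,\qquad
I(\alpha,\sC\alpha)\le CB(\alpha)^{\nu-1}.
\label{eq:check}
\end{equation}
We also have
\begin{equation}
d\,I(\alpha,\sC\alpha)\le CB(\alpha)^{\lfloor\nu/2\rfloor}.
\label{eq:half}
\end{equation}
Indeed, the sum containing each label $\lfloor\nu/2\rfloor$ times has entropy at least $1-CB(\alpha)^{\lfloor\nu/2\rfloor}$. At least $d/2$ further terms complete the row, and by data processing each of them raises the entropy by at least $I(\alpha,\sC\alpha)$.

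From now on $\alpha$ and $\beta$ are $k$-tuples of pairs, and $\sC$, $\succeq$ and mixtures act componentwise. Take one letter, with degrees as in the ensemble, and let each edge of group $j$ carry an independent $\beta_j$-message on its symbol. Define
\[
\Psi(\beta)\equiv\frac1mH(X_\K|Y,\text{degrees},\text{messages}).
\]
Let $(\sV\beta)_j$ be the pair seen from a typical edge of group $j$. Its symbol is $X_{j,s}$, with $s$ uniform and with size-biased degree. Its observation consists of $s$, $Y$, the degrees, and the messages on all other edges of the letter. Put
\begin{gather*}
\bar H(\alpha)\equiv\sum_jH(\alpha_j),\qquad
\bar I(\alpha,\beta)\equiv\sum_jl_jI(\alpha_j,\beta_j),\qquad
\bar G(\alpha)\equiv\sum_j\theta_jG(\alpha_j),\\
\Phi(\beta)\equiv\Psi(\beta)+\bar I(\sV\beta,\beta)-\bar G(\sV\beta).
\end{gather*}
The function $\bar I$ is affine in each argument.

For two pairs with the same symbol law, let $\Delta$ be the infimum of the total absolute change of $H$ along finite chains joining them in which consecutive pairs are comparable under $\succeq$. For tuples, sum over $j$. This is a pseudometric, and $\Delta(\alpha,\alpha')=\bar H(\alpha')-\bar H(\alpha)$ if $\alpha\succeq\alpha'$.

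\begin{lem}
\label{lem:maps}
The maps $\sC$ and $\sV$ preserve $\succeq$. The functions $H,f,\err$ are $C$-Lipschitz for $\Delta$, and $\sC,\sV,\Psi,\bar I,\bar G$ are $O_*(1)$-Lipschitz. Moreover,
\begin{align}
\Psi(\beta')-\Psi(\beta)&\ge\bar I(\gamma,\beta)-\bar I(\gamma,\beta')&&\text{if }\beta\succeq\beta'\text{ and }\gamma\succeq\sV\beta,\label{eq:incV}\\
\bar G(\alpha')-\bar G(\alpha)&\le\bar I(\alpha',\sC\alpha)-\bar I(\alpha,\sC\alpha)&&\text{if }\alpha\succeq\alpha'.\label{eq:incG}
\end{align}
\end{lem}

\subsubsection{The potential at an approximate fixed point}
\begin{lem}
\label{lem:gap}
Assume the hypotheses of Theorem~\ref{thm:main}. If $\alpha=\sV\beta$ and $\Delta(\beta,\sC\alpha)\le\eta$, then $\bar H(\alpha)=O_*(\sqrt\eta)$ or $\Phi(\beta)\le-\delta+O_*(\sqrt\eta)$.
\end{lem}

\begin{IEEEproof}
We may assume $\eta\le c/\nu$, since otherwise the first alternative is trivial. Write $B_j\equiv B(\alpha_j)$. By Lemma~\ref{lem:pair}(c), there is $\omega\in(0,1)$, depending only on $q$ and $\theta_0$, such that $B_j>1-\omega$ implies $H(\alpha_j)\le\theta_0/4$. Let $\J\equiv\{j:B_j\le1-\omega\}$.

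The degree of a symbol is never smaller than the size-biased degree minus one. The chain rule therefore gives $\Psi(\beta)\le h_\J+\sum_{j\notin\J}H(\alpha_j)$, where $h_\emptyset\equiv0$. With $\phi_j\equiv l_jI(\alpha_j,\sC\alpha_j)-\theta_jG(\alpha_j)$, we obtain
\begin{equation}
\Phi(\beta)\le\Bigl[h_\J+\sum_{j\in\J}\phi_j\Bigr]+\sum_{j\notin\J}[H(\alpha_j)+\phi_j]+O_*(\eta).
\label{eq:split}
\end{equation}
We distinguish three kinds of groups, taking $C_0$ sufficiently large.

First, let $j\notin\J$ and $B_j^\nu\ge\nu^{-1/2}$. By (\ref{eq:check}), $f(\beta_j,\xi)\ge\nu^{-1/2}/2$ for all $\xi$. The pair $\alpha_j$ contains at least $l_j-2$ messages on its own symbol, so Lemma~\ref{lem:pair}(d) gives $\err(\alpha_j)\le2q\exp(-c\sqrt\nu)$. The other bound on $Z$, used with four messages, gives
\[
\err(\alpha_j)\le32q\,\err(\beta_j)^2\le32q[d\,\err(\alpha_j)+C\eta]^2\le\tfrac12\err(\alpha_j)+C\eta^2.
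\]
Hence $H(\alpha_j)\le C\eta$. As $\phi_j\le l_jH(\alpha_j)$, this group contributes at most $O_*(\eta)$ to (\ref{eq:split}).

Second, let $j\notin\J$ and $B_j^\nu<\nu^{-1/2}$. By (\ref{eq:check}) and (\ref{eq:half}),
\[
H(\alpha_j)+\phi_j\le\theta_0/4-\theta_j+C\nu^{-1/5}\le-\theta_0/2\le-\delta.
\]

Third, suppose $\J\ne\emptyset$, and let $\bar B\equiv\max_{j\in\J}B_j\le1-\omega$. By (\ref{eq:check}), the first bracket in (\ref{eq:split}) is at most
\begin{equation}
h_\J-\theta(\J)+C|\J|\nu\bar B^{\nu-1}.
\label{eq:weak}
\end{equation}
Under (\ref{eq:slack}), with $c_0\equiv\omega/2$, this is at most $-\delta$. Suppose instead that (\ref{eq:tight}) holds. By Lemma~\ref{lem:pair}(e), all messages on the groups in $\J$ can be simulated by revealing each symbol independently with some probability
\[
\lambda\le C\nu\bar B^{(\nu-1)/2}+O_*(\sqrt\eta).
\]
The other messages can be simulated from $X_{\J^c}$. Thus $\alpha_j^{\J,\lambda}\succeq\alpha_j$ for $j\in\J$, and Lemma~\ref{lem:pair}(b) yields
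\[
\bar B\le P_\J+C\kappa_\J\nu\bar B^{(\nu-1)/2}+O_*(\sqrt\eta)\le P_\J+\bar B/\nu+O_*(\sqrt\eta).
\]
The last step uses $\bar B\le1-\omega$ and $\nu\ge C_0\ln(2+\kappa_\J)$. Since $(1-1/\nu)^{\nu-1}\ge1/3$, we get $\bar B^{\nu-1}\le3P_\J^{\nu-1}+O_*(\sqrt\eta)$. So (\ref{eq:weak}) is at most $-\delta+O_*(\sqrt\eta)$.

If every group is of the first kind, the first alternative of the lemma holds. Otherwise (\ref{eq:split}) gives the second.
\end{IEEEproof}

\subsubsection{The coupled recursion}
For a sequence of tuples $(\alpha_i)_{i\in\mathbb Z}$, now indexed by position, define
\[
\bar\alpha_t\equiv\frac1w\sum_{u=0}^{w-1}\alpha_{t-u},\qquad
\beta_t\equiv\sC\bar\alpha_t,\qquad
\bar\beta_i\equiv\frac1w\sum_{u=0}^{w-1}\beta_{i+u},\qquad
\alpha_i^+\equiv\begin{cases}\sV\bar\beta_i,&i\ge1,\\ \text{perfect},&i\le0.\end{cases}
\]
Start with perfect pairs for $i\le0$, and with pairs observing only the index $s$ for $i\ge1$. Let $\alpha_i^{(\tau)}$ be the result of $\tau$ updates. By induction, $\alpha_i^{(\tau+1)}\succeq\alpha_i^{(\tau)}\succeq\alpha_{i+1}^{(\tau)}$.

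Fix $\eta>0$, and put $i_1\equiv L+2w\lceil k/\eta\rceil$ and $T\equiv\lceil ki_1/\eta\rceil$. Since $0\le\bar H\le k$, there is $\tau<T$ for which $\alpha_i\equiv\alpha_i^{(\tau)}$ satisfies the first inequality below. For the same reason there is then $i_*\in[L+w,i_1-w]$ satisfying the second:
\begin{equation}
\sum_{i\le i_1}\Delta(\alpha_i^+,\alpha_i)\le\eta,\qquad\Delta(\alpha_{i_*-w},\alpha_{i_*+w})\le\eta.
\label{eq:flat}
\end{equation}
Put $x_{i,t}\equiv\bar I(\alpha_i,\beta_t)$, which vanishes for $i\le0$. Both $\Psi(\bar\beta_i)$ and $\bar G(\bar\alpha_i)$ vanish for $i\le-w$. Sum (\ref{eq:incV}) along $\bar\beta_i\succeq\bar\beta_{i+1}$ with $\gamma=\alpha_i^+$, and replace $\alpha_i^+$ by $\alpha_i$ using (\ref{eq:flat}). Sum (\ref{eq:incG}) along $\bar\alpha_t\succeq\bar\alpha_{t+1}$. This gives
\begin{align*}
\Psi(\bar\beta_{i_*})&\ge\frac1w\sum_{i<i_*}[x_{i,i}-x_{i,i+w}]-O_*(\eta),&
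\bar G(\bar\alpha_{i_*})&\le\frac1w\sum_{t<i_*}[x_{t+1,t}-x_{t+1-w,t}].
\end{align*}
Subtracting and rearranging, we have
\begin{align}
&\Psi(\bar\beta_{i_*})-\bar G(\bar\alpha_{i_*})+\frac1w\sum_{i=i_*-w}^{i_*-1}x_{i,i+w}\notag\\
&\quad\ge-\frac1w\sum_{i<i_*}[x_{i+1,i}-x_{i,i}]+\frac1w\sum_{i<i_*-w}[x_{i+1,i+w}-x_{i,i+w}]-O_*(\eta)
\ge-\frac\delta2-O_*(\eta).
\label{eq:shift}
\end{align}
The last step follows from Lemma~\ref{lem:pair}(a): the second sum is nonnegative, and the first is bounded by a telescoping sum of size at most $\sum_jl_j\le w\delta/2$.

By (\ref{eq:flat}) and monotonicity, every $\alpha_i$ and $\bar\alpha_t$ on the left side of (\ref{eq:shift}) is within $\eta$ of $\alpha_{i_*}$, and so is $\alpha_{i_*}^+=\sV\bar\beta_{i_*}$. Likewise every $\beta_t$ and $\bar\beta_i$ there is within $O_*(\eta)$ of $\sC\alpha_{i_*}$. Hence
\[
\Phi(\bar\beta_{i_*})\ge-\delta/2-O_*(\eta),\qquad\Delta(\bar\beta_{i_*},\sC\sV\bar\beta_{i_*})=O_*(\eta).
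\]
When $\eta$ is a sufficiently small inverse polynomial in $k,m,d,1/\delta$, the second alternative of Lemma~\ref{lem:gap} is impossible. By monotonicity,
\begin{equation}
\bar H(\alpha_i^{(T)})\le\bar H(\alpha_{i_*}^+)=O_*(\sqrt\eta)\quad\text{for all }i\le L.
\label{eq:de}
\end{equation}

\subsubsection{The finite graph}
Let $M\to\infty$ with the other parameters fixed. The neighborhood that determines $T$ rounds of BP at a given letter has bounded size. With probability $1-o(1)$ it is a tree containing no short row. The other edges of a row at position $t$ come, asymptotically independently, from a uniform position in $\{t-w+1,\ldots,t\}$, a uniform index $s$ and a size-biased degree. Deleting the dummy letters is equivalent to drawing them from the source and revealing them.

On a tree BP computes exact posteriors. These follow the above recursion, except that the pairs at positions $i>L$ are also perfect, which only improves them. By (\ref{eq:de}) and Lemma~\ref{lem:pair}(c), the expected number of wrong symbols is at most $LMm[O_*(\sqrt\eta)+o(1)]$. The following version of the expander argument of \cite{SS} is proved in the Appendix.

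\begin{lem}
\label{lem:flip}
Let $l_j\ge16$ for all $j$, and let $\sigma\equiv2^{-25}/(mLd^2)$. With probability $1-o(1)$, the last stage of the decoder corrects every pattern of at most $\sigma M/2$ wrong symbols.
\end{lem}

Choose $\eta$, inverse polynomial in $k,m,d,L,1/\delta$, so that the expected number of wrong symbols is at most $\delta\sigma M/4+o(M)$. By Markov's inequality the error probability is at most $\delta/2+o(1)$. The resulting $T$ is polynomial, as claimed. \done

\subsection{Proof of Theorem \ref{thm:lin}}

We begin with Gallager's entropy argument, which applies to arbitrary encoders. Let $\J$ be tight and $j\in\J$. Suppose that each output symbol of encoder $j$ has entropy at most $1-\gamma$ given $X_{\J^c}^n$. If $(R_i+\e)_{i\in\K}$ is achievable, Fano's inequality gives $H(X_\J|X_{\J^c})\le R(\J)+|\J|\e-\gamma(R_j+\e)$. Hence
\begin{equation}
\e\ge\gamma R_j/k.
\label{eq:converse}
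\end{equation}

Choose $\J$ and $j$ attaining $\rho$, and consider a row with nonzero entries $\zeta_1,\ldots,\zeta_s$, where $s\le d$. By Lemma~\ref{lem:pair}(b) and the inequality of arithmetic and geometric means, its conditional entropy falls short of $1$ by at least
\[
c\sum_{\xi\in\F^*}\prod_{i=1}^sf(\alpha_j^{\J,0},\zeta_i\xi)\ge c\rho^s\ge c\rho^d.
\]
The lower bound follows from (\ref{eq:converse}).

If $\rho=1$, then $X_j$ is a function of $X_{\J^c}$ by Lemma~\ref{lem:pair}(c). In that case $H(X_\J|X_{\J^c})\le R(\J\setminus\{j\})<R(\J)$, which contradicts tightness.

For the upper bound, apply Theorem~\ref{thm:main} with $m=1$, $\nu=\lfloor d/(q-1)\rfloor$ and $\theta_j=R_j+\e$, where $C_0\nu\rho^{(q-1)(\nu-1)}<\e<1$. Let $d$ be larger than a constant depending only on the source and $R$. For all small $\delta$, the sets that are not tight satisfy (\ref{eq:slack}). Since $\kappa_\J\le k$, the tight sets satisfy (\ref{eq:tight}). Thus $\elin(d)\le C_0\nu\rho^{(q-1)(\nu-1)}\le Cd\rho^d$. \done

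\subsection{Proof of Theorem \ref{thm:loc}}

Here $q=2$, and constants may depend on the source and $R$.

\subsubsection{Part (a)}
Suppose that the condition fails for some $\J$ and $j$. There are only finitely many Boolean functions of $d$ letters, so (\ref{eq:converse}) applies with some $\gamma=\gamma(d)>0$. Hence $\eloc(d)>0$ for every $d$.

Conversely, suppose that the condition holds. The function $\J\mapsto H(X_\J|X_{\J^c})$ is supermodular, so the tight sets containing $j$ are closed under intersection. Let $g_j$ be the function given for the smallest of them; it then works for all of them. If $j$ lies in no tight set, put $g_j\equiv0$. We may assume that all $g_j$ have the same number $\ell$ of arguments.

Treat two blocks $x,x'$ of $\ell$ source letters as one letter of Section~\ref{sec:ensemble}. Write each block as a bit string $x_1,\ldots,x_N$ of a common length, and put $x_0\equiv x'_0\equiv0$. The symbols of group $j$ are
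\[
g_j(x)+x'_s,\qquad g_j(x')+x_s\qquad(0\le s\le N).
\]
They determine $x$ and $x'$. For tight $\J\ni j$, each of them is uniform given the sources in $\J^c$, so $P_\J=0$. Put $m=2N+2$ and $\theta_j=2\ell(R_j+\e)/m$. As in the preceding proof, Theorem~\ref{thm:main} applies for every $\e\in(0,1)$ with one fixed $\nu$. The encoders are $2\ell\nu$-local.

\subsubsection{Part (b), when a proper subset is tight}
Let $\J\ne\K$ be tight and $j\in\J$. For almost every source, the joint probability matrix of $(X_j,X_{\J^c})$ has rank $a$. The conditional expectation operator from $L^2(X_j)$ to $L^2(X_{\J^c})$ then has least singular value $s_0>0$. Its $d$-th tensor power has least singular value $s_0^d$. Hence every Boolean function $g$ satisfies
\[
\E\bigl(\E[(-1)^{g(X_j^d)}|X_{\J^c}^d]\bigr)^2\ge s_0^{2d}.
\]
Lemma~\ref{lem:pair}(b) and (\ref{eq:converse}) give $\eloc(d)\ge cs_0^{2d}$. For the upper bound, embed the alphabets in a field of characteristic two and use Theorem~\ref{thm:lin}.

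\subsubsection{Part (b), when only $\K$ is tight}
We use the following lemma, proved in the Appendix. For almost every source it applies to all $k$ marginals.

\begin{lem}
\label{lem:bal}
For almost every distribution of $X$ on $a\ge2$ letters,
\[
\min_g\bigl|\Pr\{g(X^\ell)=1\}-\tfrac12\bigr|=\exp(-\Theta(\ell^a))\quad\text{as }\ell\to\infty,
\]
where $g$ ranges over all Boolean functions of $\ell$ letters.
\end{lem}

Lemmas~\ref{lem:bal} and~\ref{lem:pair}(b), with (\ref{eq:converse}), give $\eloc(d)\ge\exp(-Cd^a)$.

For the upper bound, let $g_j$ attain the minimum for $X_j^\ell$. We modify the symbols of part (a) so that $\kappa_\K$ stays bounded as $\ell$ grows. Let $N\equiv\ell\lceil\log_2a\rceil$ and $m\equiv4N$. Group $j$ consists of $2N$ symbols of the form $g_j(x)+\langle v,x'\rangle$ and $2N$ of the form $g_j(x')+\langle v,x\rangle$. Each symbol has its own independent uniform vector $v\in\F^N$. With probability $1-o(1)$, the differences of the vectors within each family span $\F^N$, and then the symbols determine $x$ and $x'$.

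For a nonempty set $\Sigma$ of the $km$ symbols, let $z_\Sigma$ be the mean of $(-1)^{\text{sum of }\Sigma}$ over the source. Express $z_\Sigma^2$ using two independent copies of the source, and average over the vector $v$ of one member of $\Sigma$. The average vanishes unless the copies agree on the block multiplied by $v$. Thus $\E z_\Sigma^2\le p_*^\ell$, where $p_*<1$ is the largest marginal probability. For a sufficiently small constant $c_1>0$, there are at most $p_*^{-\ell/2}$ sets of size at most $c_1\ell+1$. For large $\ell$ we can therefore fix vectors that have the spanning property and satisfy
\[
\sum_{1\le|\Sigma|\le c_1\ell+1}z_\Sigma^2\le\frac{\ln2}{km}.
\]
Bounding divergence by $\chi^2$-divergence and using Parseval's identity, we see that every set of $s\le c_1\ell+1$ symbols has entropy at least $s-1/(km)$.

Now reveal each symbol with probability $\lambda$, and consider the information gained about one fixed symbol. It is at most $1$ if that symbol is revealed or more than $c_1\ell$ symbols are revealed. These events have total probability at most $\lambda+km\lambda/(c_1\ell)$. Otherwise it is at most $1/(km)$, and it is zero unless some symbol is revealed, which has probability at most $km\lambda$. Consequently
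\[
\kappa_\K\le2+km/(c_1\ell)\le C.
\]
Each symbol is the sum of a value of $g_j$ and an independent bit, so $P_\K\le\exp(-c\ell^a)$.

Put $\theta_j=2\ell(R_j+\e)/m$, and note that $\ell/m$ is constant. For one $\nu$ independent of $\ell$, all proper subsets satisfy (\ref{eq:slack}), and $\K$ satisfies (\ref{eq:tight}) whenever $C\exp(-c\ell^a)<\e<1$ and $\delta$ is small. The encoders are $2\ell\nu$-local. Taking $\ell=\lfloor d/(2\nu)\rfloor$ gives $\eloc(d)\le\exp(-cd^a)$. \done

\subsection{Proof of Theorem \ref{thm:bc}}

We use a result of Druk and Ishai \cite{DI}, which builds on \cite{IKOS}. There is an absolute constant $C$ such that, for all $N'\le N$, some random linear map $\F^N\to\F^{N'}$ is computed by at most $CN$ additions and sends each fixed nonzero vector to a uniform vector.

The inequalities (\ref{eq:bc2}) define a polymatroid. We can therefore choose $R'_j\ge R_j$ satisfying (\ref{eq:bc2}) with equality for $\J=\K$. Subtracting the inequality for $\J^c$ gives
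\begin{equation}
r(\J)+R'(\J)\ge H(U_\J|U_{\J^c}).
\label{eq:base}
\end{equation}
Let $\widehat W_j\equiv(\widehat S_j,U_j+\widehat S_j)$ be a second, independent splitting of $U_j$, used only in the proof. For small $\e>0$, generate matrices $A_j$ for $W_j$ and $\widehat A_j$ for $\widehat W_j$ with $m=2b$ and
\[
\theta_j\equiv\frac{b+r_j}{2b}+\e,\qquad\widehat\theta_j\equiv\frac{b+R'_j}{2b}+\e.
\]
These numbers lie in $[1/2,2]$. Let $d=\nu\equiv\lceil C_0\ln4\rceil$, where $C_0$ belongs to $q=2$ and $\theta_0=1/2$. This is an absolute constant. For all matrices use the smallest $w,L$ admissible for $2k$ groups and $\delta=\e$.

\subsubsection{Decoding}
We apply Theorem~\ref{thm:main} to $W_{\D_i}$ with side information $Y_i$, for each $i$, and to $(W_\K,\widehat W_\K)$ without side information. In each of these systems a symbol remains uniform unless it or its partner share is revealed. Hence $P_\J=0$ and $\kappa_\J\le2$ for every set of groups. Furthermore,
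\begin{align*}
H(W_\J|W_{\D_i\setminus\J},Y_i)&=b|\J|+H(U_\J|U_{\D_i\setminus\J},Y_i),\\
H(W_\J,\widehat W_{\J'}|W_{\J^c},\widehat W_{\J'^c})&=b|\J|+b|\J'|+H(U_{\J\cap\J'}|U_{(\J\cap\J')^c}).
\end{align*}
So (\ref{eq:bc1}) and (\ref{eq:base}) imply (\ref{eq:tight}) with $\delta=\e$.

Put $\e_1\equiv4b\e$ and $\e_2\equiv2(|\mathcal I|+1)\e$. By Markov's inequality, we can fix the matrices so that the error probabilities of all $|\mathcal I|+1$ decoders sum to at most $\e_2$, while $A_j$ and $\widehat A_j$ have at most $n(b+r_j+\e_1)$ and $n(b+R'_j+\e_1)$ rows, respectively. Let $N_0$ be the total number of rows of the $A_j$.

\subsubsection{Uniformity of the messages}
Let $P$ be the law of $(W_\K^n,\widehat W_\K^n)$. Let $Q$ be its restriction to the sequences that are correctly decoded from their $2k$ syndromes and have probability at most $2^{-n(2kb+H(U_\K)-\e_1)}$. For large $n$, $Q$ has total mass at least $1-2\e_2$. Write $\ba\equiv(A_j\ww_j)_{j\in\K}$.

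Given $(\ba,\uu_\J)$, a sequence in the support of $Q$ is determined by the shares $\widehat S_j^n$ for $j\in\J$ and the syndromes under $\widehat A_j$ for $j\notin\J$. Indeed, these data determine all $2k$ syndromes. Since $H(U_\K)=r(\K)+R'(\K)$, we obtain
\begin{equation}
Q(\ba,\uu_\J)\le2^{n(kb+R'(\J^c)+k\e_1)}\,2^{-n(2kb+H(U_\K)-\e_1)}\le2^{-N_0-nR(\J)+(2k+1)n\e_1}.
\label{eq:minent}
\end{equation}

Let $N_j\equiv\max\{0,\lfloor n(R_j-(2k+2)\e_1)\rfloor\}$ for $j\in\K$, and $\K_+\equiv\{j\in\K:N_j>0\}$. Draw independent maps $A'_j:\F^{bn}\to\F^{N_j}$ as in \cite{DI}, and write $\mm\equiv(A'_j\uu_j)_{j\in\K}$. We use the second-moment argument of the leftover hash lemma. Two sequences $\uu_\K$ whose components in $\K_+$ agree exactly on $\J$ give the same $\mm$ with probability $2^{N(\J)-N(\K)}$. Hence
\[
\E\sum_{\ba,\mm}Q(\ba,\mm)^2\le\sum_{\J\subset\K_+}2^{N(\J)-N(\K)}\sum_{\ba,\uu_\J}Q(\ba,\uu_\J)^2.
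\]
The term $\J=\emptyset$ is $2^{-N(\K)}\sum_{\ba}Q(\ba)^2$. Subtracting it, and using the Cauchy-Schwarz inequality and (\ref{eq:minent}), we get
\[
\E\Bigl[\sum_{\ba,\mm}\bigl|Q(\ba,\mm)-2^{-N(\K)}Q(\ba)\bigr|\Bigr]^2
\le\sum_{\emptyset\ne\J\subset\K_+}2^{N_0+N(\J)}\max_{\ba,\uu_\J}Q(\ba,\uu_\J)\le2^{k-n\e_1}.
\]
For large $n$ we can therefore fix the maps $A'_j$ so that $\sum_{\ba,\mm}|P(\ba,\mm)-2^{-N(\K)}P(\ba)|\le5\e_2$.

\subsubsection{Error probability}
If $(\ba,\mm)$ is drawn from $P$, the encoder produces exactly the memoryless law of $W_\K^n$, and the error probability is at most $\e_2$. If instead $\ba$ is drawn from $P$ and $\mm$ is independent and uniform, the error probability is thus at most $6\e_2$. Some fixed $\ba$ does at least as well. Taking $\e$ to be a sufficiently small multiple of $\delta$, with a factor depending on $k,b,|\mathcal I|$, completes the proof. \done

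\subsection{Proof of Corollary \ref{cor:cap}}

Let $R$ lie in the capacity region. Take a code of large length $\ell$ with error probability at most $\delta$ and messages of $b_j\ge\ell(R_j-\delta)$ bits. Use its messages as the auxiliaries $U_j$ for the $\ell$-th extension of the channel. By Fano's inequality, (\ref{eq:bc1}) holds with $r_j\equiv\min\{b_j,1+\delta b_j\}$. By independence, (\ref{eq:bc2}) holds with message rates $b_j-r_j$. Apply Theorem~\ref{thm:bc}, and let $\delta\to0$ and $\ell\to\infty$. The law of $W_\K^n$ is now uniform on a linear space, so the encoder samples from an affine space, which Gaussian elimination does in polynomial time. \done

\section{Conclusion}

The logarithmic weight in the coding theorems of \cite{MM} is unnecessary. For broadcast channels it can be replaced by an absolute constant without any loss of rate. For Slepian-Wolf coding, the necessary weight is determined by how nearly uniform a local function of one source can be when the sources outside a tight set are known. We have not tried to make the absolute constant small. It remains open whether the broadcast encoder for correlated auxiliaries can be implemented in $n\cdot\mathrm{poly}(1/\delta)$ operations, as the decoders are.

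\appendix

\subsection{Proof of Lemma \ref{lem:pair}}

Write $p$ for the posterior law of the symbol of a pair, and $\hat p(\xi)\equiv\sum_xp(x)\chi(\xi x)$.

(a) Realize the degradations by independent Markov chains $X-O-O'$ and $N-\Omega-\Omega'$. The three differences in the statement equal, in order,
\[
I(O;X+N,\Omega'|O'),\qquad I(O;X+N,\Omega|O'),\qquad I(O;X|O').
\]
The claim follows from data processing.

(b) The divergence of $p$ from the uniform law, in nats, is at most the $\chi^2$-divergence $\sum_{\xi\ne0}|\hat p(\xi)|^2$. By Pinsker's inequality it is at least $\frac12\max_{\xi\ne0}|\hat p(\xi)|^2$. If $p'$ is the posterior given $O'$, then $f(\alpha,\xi)-f(\alpha',\xi)=\E|\hat p(\xi)-\hat p'(\xi)|^2$, and Pinsker's inequality applies again.

(c) The quantity $\err(\alpha)$ is the probability that two independent samples from the posterior differ. This gives subadditivity. The formula is Parseval's identity, and it gives $\err(\alpha)\le1-\min_\xi f(\alpha,\xi)\le1-B(\alpha)$. The bounds on the best guess follow from $(\max p)^2\le\sum_xp(x)^2\le\max p$. The entropy bounds follow from Fano's inequality and from $1-p(x)\le-\ln p(x)$.

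(d) Let $p$ be the posterior of the noise. Two inputs differing by $z\ne0$ have Bhattacharyya coefficient $\E\sum_x\sqrt{p(x)p(x+z)}$. Choose $\xi$ with $\mathrm{Re}\,\chi(\xi z)\le0$. The total variation distance $v$ between $p$ and its shift by $z$ is at least $|\hat p(\xi)|/\sqrt2$. The sum is therefore at most $\sqrt{1-v^2}\le1-|\hat p(\xi)|^2/4$. Separating the most likely $x$ and applying the Cauchy-Schwarz inequality to the other terms also bounds the sum by $2\sqrt{1-\max p}$. Thus the coefficient is at most $Z$. By the union bound, the maximum-likelihood guess errs with probability at most $qZ^s$. Now use (c).

(e) Given $\Omega$, the noise is a mixture in which the uniform law has weight $q\min_xp(x)\ge1-\sum_{\xi\ne0}|\hat p(\xi)|$. When this component is chosen, the message can be generated without knowing $X$. Take expectations. \done

\subsection{Proof of Lemma \ref{lem:maps}}

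Monotonicity follows by degrading the observations one at a time. It suffices to check the Lipschitz bounds for comparable arguments. For $H,f,\err,\sC,\bar I,\bar G$ they follow from Lemma~\ref{lem:pair}(a)--(c). Degrading one message from $\beta_j$ to $\beta'_j$ raises the conditional entropy of any function of the letter by at most $I(N;\Omega|\Omega')=H(\beta'_j)-H(\beta_j)$. A letter has $O_*(1)$ edges, which gives the bounds for $\Psi$ and $\sV$.

For (\ref{eq:incV}), degrade the edges of a letter one at a time. Degrading an edge of group $j$ raises the entropy of the letter by $I(\tilde\alpha,\beta_j)-I(\tilde\alpha,\beta'_j)$, where $\tilde\alpha$ is its symbol observed through $Y$ and the other current messages. By Lemma~\ref{lem:pair}(a), improving $\tilde\alpha$ can only decrease this difference. So we may replace all other messages by their undegraded versions. Summing over the edges, averaging over the degrees and dividing by $m$ gives (\ref{eq:incV}) for $\gamma=\sV\beta$. The same monotonicity gives it for $\gamma\succeq\sV\beta$.

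For (\ref{eq:incG}), degrade the $d$ terms of a row one at a time. By Lemma~\ref{lem:pair}(a), each step raises the entropy by at most $I(\alpha'_j,\sC\alpha_j)-I(\alpha_j,\sC\alpha_j)$. Multiply the total by $\theta_j$ and sum over $j$. \done

\subsection{Proof of Lemma \ref{lem:flip}}

Fix a group and write $l\equiv l_j$. Condition on the degrees and on the positions chosen by the edges. With probability $1-o(1)$, each position receives at least $Mml/2$ edges.

Take a set of $s\le\sigma M$ symbols, with $u$ edges in total, so that $16s\le u\le2ls$. Expose these edges one at a time. Each falls into a row already hit with conditional probability at most $du/(Mml/4)\le8ds/M$. At least $u/8$ such repetitions occur with probability at most $2^u(8ds/M)^{u/8}\le(2^{11}ds/M)^{2s}$. There are at most $(3mLM/s)^s$ sets of size $s$, and
\[
\sum_{1\le s\le\sigma M}\Bigl(\frac{3\cdot2^{22}mLd^2s}{M}\Bigr)^s=o(1).
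\]
We may therefore assume that every such set has fewer than $u/8$ repetitions. More than $3u/4$ of its edges are then the only edge of the set in their row.

Apply this to a nonempty set of at most $\sigma M$ wrong symbols. The rows hit exactly once are violated. Some wrong symbol has more than three quarters of its edges in such rows, and correcting it reduces the number of violated rows. So the decoder cannot stop at this set.

Initially at most $\lceil l\rceil\sigma M/2$ rows are violated, and this number decreases at every step. A set of $\lfloor\sigma M\rfloor$ wrong symbols would violate more than $\frac34\lfloor l\rfloor\lfloor\sigma M\rfloor$ rows, which is larger for large $M$. The number of wrong symbols thus stays below $\lfloor\sigma M\rfloor$, and the decoder stops only when it is zero. \done

\subsection{Proof of Lemma \ref{lem:bal}}

Let $p_1,\ldots,p_a$ be the probabilities, and put $p\equiv(p_1,\ldots,p_{a-1})$. Define the \emph{size} of a nonzero integer polynomial as its total degree plus the natural logarithm of the sum of the absolute values of its coefficients. Size is subadditive under products. Mikhailov \cite{Mik} proved that, for almost every $p\in\mathbb R^{a-1}$, there is $C$ such that
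\begin{equation}
|Q(p)|\ge\exp(-Cs^a)
\label{eq:mik}
\end{equation}
for every nonzero integer polynomial $Q$ of size at most $s$. Fix such a $p$, with all $p_i>0$.

For any $g$, the quantity $2\Pr\{g(X^\ell)=1\}-1$ is an integer polynomial in $p$ of size $O(\ell)$ with constant term $\pm1$. The lower bound follows from (\ref{eq:mik}).

For the upper bound, we first show that values of small polynomials are dense. There are at least $\exp(cs^a)$ polynomials of degree at most $s$ with coefficients in $\{0,\ldots,2^s\}$, and their values at $p$ lie in an interval of length $\exp(O(s))$. For large $s$, the pigeonhole principle and (\ref{eq:mik}) give a polynomial of size $O(s)$ whose value lies between $\exp(-Cs^a)$ and $\exp(-cs^a)$. Hence there are $c_2,y_0\in(0,1)$ such that, for every $0<y\le y_0$, some polynomial $Q$ of size $O((\ln(1/y))^{1/a})$ satisfies
\[
y\le Q(p)\le y^{c_2}.
\]
Replace $y$ by $y/Q(p)\in[y^{1-c_2},1]$, and repeat until the result exceeds $y_0$. The sizes are bounded by a geometric series. The product of the polynomials therefore has size $O((\ln(1/y))^{1/a})$ and value in $[y,y/y_0]$, where $y$ is the starting value.

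In particular, from any $x\in(0,1]$ we can subtract such a value lying in $[y_0x,x]$. After $O(\ln(1/\eta))$ subtractions the remainder is at most $\eta$. It follows that, for large $s$, every $x\in[0,1]$ is within $\exp(-cs^a)$ of the value of an integer polynomial that is zero or has size at most $s$.

We now convert such a polynomial into a Boolean function. Each monomial of degree at most $s$ is the probability of a cylinder set in $\{1,\ldots,a\}^s$. So the polynomial can be written as
\[
Q(p)=\sum_{z\in\{1,\ldots,a\}^s}k_z\Pr\{X^s=z\},\qquad k_z\in\mathbb Z,\quad|k_z|\le N\equiv\lceil\exp(s)\rceil.
\]
Let $h\equiv\lceil\log_2(2N)\rceil$, and reserve the $2^h$ prefixes in $\{12,21\}^h$. Each has probability $\pi\equiv(p_1p_2)^h$, and their total probability is at most $2^{-h}$. Choose $\ell=O(s)$ with $\ell\ge2h+s$ and $(\max_ip_i)^\ell\le\pi$.

Selecting strings of length $\ell$ with no reserved prefix one at a time, we obtain a set of probability $\frac12-\pi(N+x)$ for some $x\in[0,1]$. Choose $Q$ approximating this $x$. For each $z$, select $N+k_z$ of the reserved prefixes, and add all strings that begin with one of them followed by $z$. The resulting set has probability $\frac12+\pi(Q(p)-x)$. Its indicator is the required function, and other large values of $\ell$ are covered by adding unused arguments. \done

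\begin{thebibliography}{99}
\bibitem{DI} E. Druk and Y. Ishai, ``Linear-time encodable codes meeting the Gilbert-Varshamov bound and their cryptographic applications,'' \emph{Proc. ITCS}, 2014.
\bibitem{Gal} R. G. Gallager, \emph{Low-Density Parity-Check Codes}, MIT Press, 1963.
\bibitem{GAG} N. Goela, E. Abbe, and M. Gastpar, ``Polar codes for broadcast channels,'' arXiv:1301.6150.
\bibitem{HA} C.-H. Hsu and A. Anastasopoulos, ``Capacity-achieving codes with bounded graphical complexity and maximum likelihood decoding,'' \emph{IEEE Trans. Inform. Theory}, vol. 56, 2010.
\bibitem{HLL} M. Huang, Y. Liu, and Y. Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869.
\bibitem{IKOS} Y. Ishai, E. Kushilevitz, R. Ostrovsky, and A. Sahai, ``Cryptography with constant computational overhead,'' \emph{Proc. STOC}, pp. 433--442, 2008.
\bibitem{Kasai} K. Kasai, ``Spatially coupled MacKay-Neal codes achieve capacity on BMS channels at fixed degrees,'' arXiv:2609.15526.
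\bibitem{KRU} S. Kudekar, T. Richardson, and R. Urbanke, ``Spatially coupled ensembles universally achieve capacity under belief propagation,'' arXiv:1201.2999.
\bibitem{KYMP} S. Kumar, A. J. Young, N. Macris, and H. D. Pfister, ``Threshold saturation for spatially-coupled LDPC and LDGM codes on BMS channels,'' arXiv:1309.7543.
\bibitem{Marton} K. Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inform. Theory}, vol. 25, 1979.
\bibitem{Mik} S. V. Mikhailov, ``Transcendence type for almost all points in real $m$-space,'' \emph{Sbornik: Mathematics}, vol. 198, no. 10, 2007.
\bibitem{MHSU} M. Mondelli, S. H. Hassani, I. Sason, and R. Urbanke, ``Achieving Marton's region for broadcast channels using polar codes,'' arXiv:1401.6060.
\bibitem{MoMo} A. Montanari and E. Mossel, ``Smooth compression, Gallager bound and nonlinear sparse-graph codes,'' \emph{Proc. ISIT}, 2008.
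\bibitem{MM} J. Muramatsu and S. Miyake, ``Construction of Slepian-Wolf source code and broadcast channel code based on hash property,'' arXiv:1006.5271.
\bibitem{MM18} J. Muramatsu and S. Miyake, ``Multi-terminal codes using constrained-random-number generators,'' arXiv:1801.02875.
\bibitem{MUW} J. Muramatsu, T. Uyematsu, and T. Wadayama, ``Low-density parity-check matrices for coding of correlated sources,'' \emph{IEEE Trans. Inform. Theory}, vol. 51, 2005.
\bibitem{SU} I. Sason and R. Urbanke, ``Parity-check density versus performance of binary linear block codes over memoryless symmetric channels,'' \emph{IEEE Trans. Inform. Theory}, vol. 49, 2003.
\bibitem{SS} M. Sipser and D. A. Spielman, ``Expander codes,'' \emph{IEEE Trans. Inform. Theory}, vol. 42, 1996.
\bibitem{SW} D. Slepian and J. K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inform. Theory}, vol. 19, 1973.
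\bibitem{WM} M. J. Wainwright and E. Martinian, ``Low-density graph codes that are optimal for source/channel coding and binning,'' arXiv:0704.1818.
\bibitem{WS} G. Wiechman and I. Sason, ``Improved bounds on the parity-check density and achievable rates of binary linear block codes with applications to LDPC codes,'' arXiv:cs/0505057.
\bibitem{YJNP} A. Yedla, Y.-Y. Jian, P. S. Nguyen, and H. D. Pfister, ``A simple proof of Maxwell saturation for coupled scalar recursions,'' \emph{IEEE Trans. Inform. Theory}, vol. 60, 2014.
\bibitem{YPN} A. Yedla, H. D. Pfister, and K. Narayanan, ``Universality for the noisy Slepian-Wolf problem via spatial coupling,'' arXiv:1105.6374.
\end{thebibliography}
\end{document}
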